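\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quasianalytic obstacles]{Free boundaries in the thin obstacle problem with quasianalytic obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the obstacle problem for $(-\Delta)^s$ in $\R^d$, $0<s<1$, with obstacles in a Denjoy-Carleman class. We show that the free boundary has locally finite $(d-1)$-dimensional Minkowski content for all obstacles in the class if and only if the class is quasianalytic. The structure theorem of Focardi and Spadaro for real analytic obstacles thus extends to every quasianalytic class, and to no other Denjoy-Carleman class. As an application, we characterize the classes of external fields on the line whose equilibrium measures are supported on finitely many intervals. The central step is an explicit bound for the order of contact between a solution and its obstacle. The weight sequence is only assumed to be logarithmically convex.
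\end{abstract}
\maketitle

\section{Introduction}

Whether a solution can touch its obstacle to infinite order is a basic question in the theory of thin obstacle problems, since blow-up methods only see points of finite order. For a real analytic obstacle one may subtract its (weighted) harmonic extension, and Almgren's monotonicity formula then rules out infinite order; see \cite{CSS,GP,GR} and the survey \cite{FR}. In this setting Lewy \cite{Lewy} proved that the contact set of the planar problem consists of finitely many intervals. Focardi and Spadaro \cite{FS18,FS22} proved, in all dimensions, that the free boundary is rectifiable and has locally finite Minkowski content. For $C^\infty$ obstacles their theory covers only the points of finite order. Points of infinite order are excluded by suitable concavity assumptions \cite{BFR}, but in general the contact set may be an arbitrary closed set \cite{FRR}. Focardi and Spadaro therefore single out analyticity as the decisive hypothesis \cite[Section 1]{FS22}. We know of no earlier result for the classes of obstacles that lie between these two extremes.

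The aim of this article is to close this gap in the Denjoy-Carleman scale. We show that the decisive property is \emph{quasianalyticity}. For a quasianalytic obstacle the order of contact is locally bounded (Theorem \ref{order}), and all conclusions of the theorem of Focardi and Spadaro hold (Theorem \ref{main} and Corollary \ref{rect}). They fail in every non-quasianalytic class. In the same way, we obtain the exact range of validity of the theorem of Deift, Kriecherbauer, and McLaughlin \cite{DKM} that the equilibrium measure of a real analytic external field is supported on finitely many intervals (Theorem \ref{equilibrium}).

The Denjoy-Carleman theorem cannot be applied to the difference of the solution and the obstacle, because the solution is in general only $C^{1,s}$. Nor does the obstacle have a harmonic extension that could be subtracted. We subtract instead the partial sums of its formal extension, which are \emph{almost harmonic}. The description of ultradifferentiable classes by almost harmonic functions built from this series is due, for $s=1/2$, to Debrouwere and Vindas \cite{DV}; it is a counterpart of Dyn'kin's almost analytic extensions \cite{Dynkin}. We prove that smallness of the remainder can be carried from one point to a nearby point at the price of one term of the series. This is modeled on Bang's proof of the Denjoy-Carleman theorem \cite{Bang} (see also \cite{NSV}), with Almgren's formula replacing the estimates for derivatives. The admissible step lengths have an infinite sum precisely when the class is quasianalytic.

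Our argument needs neither stability under derivation nor any other regularity of the weight sequence. Consequently, it also applies to the classes defined by weight functions. The passage from bounded order to finite Minkowski content follows the method of Naber and Valtorta \cite{NV}, as adapted to thin obstacles in \cite{FS18,FS22}, and we claim no novelty for that method.

The following notation is used throughout. We fix $d\geq1$ and $0<s<1$, and set
$$
a=1-2s,\qquad \kappa=(d+1+a)/2,\qquad L_a=\operatorname{div}(|y|^a\nabla\,\cdot\,).
$$
We write $X=(x,y)\in\R^d\times\R$ and regard $\R^d$ as the hyperplane $y=0$. The symbol $\Delta$ denotes the Laplacian in $x$. For $x\in\R^d$, the open balls with center $x$ in $\R^{d+1}$ and in $\R^d$ are $B_r(x)$ and $B'_r(x)$. Sobolev spaces carry the weight $|y|^a$. We write $\|\cdot\|_D$ for the norm of $L^2(D,|y|^a{\rm d}X)$, multiplied by the constant for which $\|1\|_{B_r(x)}=r^\kappa$. A number is \emph{dyadic} if it is an integer power of $2$.

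\section{Obstacles and solutions}

\subsection{Denjoy-Carleman classes}
A \emph{weight sequence} is a positive sequence $M=(M_p)_{p\geq0}$ with $M_0=1$ whose quotients $m_p=M_p/M_{p-1}$ are non-decreasing and tend to infinity. It is \emph{quasianalytic} if $\sum_p1/m_p=\infty$. An example is $M_p=p!\log^p(p+e)$.

For $\Omega\subseteq\R^d$ open, $\mathcal E^{\{M\}}(\Omega)$ (respectively, $\mathcal E^{(M)}(\Omega)$) consists of the real-valued $\varphi\in C^\infty(\Omega)$ such that, for every compact $K\subset\Omega$ and some $h>0$ (respectively, all $h>0$),
$$
\sup_{\alpha}\sup_{x\in K}\frac{|\partial^\alpha\varphi(x)|}{h^{|\alpha|}M_{|\alpha|}}<\infty .
$$
The symbol $\mathcal E^{[M]}(\Omega)$ stands for either space. The smaller one, $\mathcal E^{(M)}(\Omega)$, is a Fr\'echet space. If $M$ is not quasianalytic, it contains cut-off functions $0\leq\chi\leq1$ that equal $1$ on a given compact set and are supported in a given neighborhood of it \cite{Komatsu}.

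\subsection{The thin obstacle problem}
Let $V\subseteq\R^{d+1}$ be open and invariant under $y\mapsto-y$, let $\Omega=V\cap\R^d$ be non-empty, and let $\varphi\in C^\infty(\Omega)$. A \emph{solution with obstacle $\varphi$} is a continuous function $u\in H^1_{\rm loc}(V)$, even in $y$, such that
$$
u\geq\varphi\ \text{ on }\Omega,\qquad L_au\leq0\ \text{ in }V,\qquad L_au=0\ \text{ in }V\setminus\Lambda(u),
$$
where $\Lambda(u)=\{x\in\Omega\,|\,u(x)=\varphi(x)\}$ is the \emph{contact set}. The \emph{free boundary} $\Gamma(u)$ is the boundary of $\Lambda(u)$ in $\Omega$. For $s=1/2$ this is the Signorini problem. For general $s$ it is the local form of the obstacle problem for $(-\Delta)^s$; see \cite{CSS}.

Solutions are the local minimizers of $\int|y|^a|\nabla u|^2$ under the constraint $u\geq\varphi$, and they are real analytic where $y\neq0$. They obey the following \emph{comparison principle} on balls and cylinders $D$ centered on $\R^d$. Let $u\in H^1(D)$ be a solution and let $U\in H^1(D)$ be continuous, with $L_aU\leq0$ in $D$, $U\geq\varphi$ on $D\cap\R^d$, and $(u-U)^+\in H^1_0(D)$. Then $u\leq U$ in $D$.

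\subsection{The zero obstacle}
We recall four standard properties of a solution $w$ with obstacle $0$ in a ball $B_R(x)$. For the first three, see \cite[Sections 3 and 4]{CSS} and \cite[Section 2]{FS18}; for the last one, see \cite{Ruland}. For $z\in\R^d$ we set $T_zw=(X-z)\cdot\nabla w$.
\begin{itemize}
\item[(Z1)] $\sup_{B_{R/2}(x)}|w|\leq CR^{-\kappa}\|w\|_{B_R(x)}$ with $C=C(d,s)$. A sequence of such solutions that is bounded for $\|\cdot\|_{B_R(x)}$ has a subsequence converging locally uniformly to a solution.
\item[(Z2)] The function $y^a\partial_yw$ extends continuously from $y>0$ to $y=0$. Its boundary value, the \emph{flux} of $w$, is non-positive and vanishes where $w>0$.
\item[(Z3)] Put $h(r)=r^{-d-a}\int_{\partial B_r(x)}|y|^aw^2$ and $\vartheta=r\,{\rm d}/{\rm d}r$. Then $h$ and $\vartheta h$ are locally absolutely continuous and, for almost all $r<R$,
$$
\vartheta h=\frac{2}{r^{d+a}}\int_{\partial B_r(x)}|y|^aw\,T_xw\geq0,\qquad \vartheta^2h=\frac4{r^{d+a}}\int_{\partial B_r(x)}|y|^a(T_xw)^2 .
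$$
\item[(Z4)] If $w$ and its flux vanish on a non-empty open subset of $B'_R(x)$, then $w\equiv0$.
\end{itemize}
The identities (Z3) are those behind Almgren's formula. They hold whether or not $x\in\Gamma(w)$. Indeed, they follow by multiplying $w$ by positive radial functions and by composing it with radial deformations, and both operations preserve the constraint.

For a function $g$ we define
$$
N_g(z,t)=\log_2\frac{\|g\|_{B_{2t}(z)}}{\|g\|_{B_t(z)}} .
$$

\begin{lemma}\label{almgren}
Let $w\not\equiv0$ be a solution with obstacle $0$ in $B_R(x)$. Then $r^{-\kappa}\|w\|_{B_r(x)}$ is non-decreasing and $\log\|w\|_{B_r(x)}$ is a convex function of $\log r$. If $4t\leq R$, then
\begin{equation}\label{defect}
N_w(x,2t)-N_w(x,t)\geq\frac{\min_{\lambda\in\R}\|T_xw-\lambda w\|^2_{B_t(x)}}{\|w\|^2_{B_{4t}(x)}} .
\end{equation}
\end{lemma}
\begin{proof}
The function $G(r)=r^{-2\kappa}\|w\|^2_{B_r(x)}$ is positive and is a constant multiple of $\int_0^1t^{d+a}h(rt)\,{\rm d}t$. By (Z3),
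$$
\vartheta G=2r^{-2\kappa}\langle w,T_xw\rangle_{B_r(x)}\geq0,\qquad \vartheta^2G=4r^{-2\kappa}\|T_xw\|^2_{B_r(x)} .
$$
Therefore
$$
\vartheta^2\log\|w\|_{B_r(x)}=\frac{2\min_\lambda\|T_xw-\lambda w\|^2_{B_r(x)}}{\|w\|^2_{B_r(x)}}\geq0 .
$$
The left-hand side of \eqref{defect} equals $\log2$ times this quantity at some $r\in(t,4t)$, and $2\log2>1$.
\end{proof}

\section{The order of contact via almost harmonic functions}

Set $c_0=1$ and $c_j=c_{j-1}/(4j(j-s))$. If $\varphi$ is real analytic, the series $\sum_jc_jy^{2j}(-\Delta)^j\varphi(x)$ converges near $\Omega$ to a solution of $L_a\Phi=0$ (cf.\ \cite{GR}). For $\varphi\in C^\infty(\Omega)$ we use its partial sums
$$
\Phi_p(x,y)=\sum_{j=0}^{p-1}c_jy^{2j}(-\Delta)^j\varphi(x),\qquad p\geq1 .
$$
They agree with $\varphi$ on $\Omega$. Since $L_a(c_jy^{2j})=c_{j-1}|y|^ay^{2j-2}$, we have
\begin{equation}\label{almost}
L_a\Phi_p=-c_{p-1}|y|^ay^{2p-2}(-\Delta)^p\varphi .
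\end{equation}
Let $u$ be a solution with obstacle $\varphi$. We say that $x\in\Omega$ has \emph{infinite order} if
$$
\liminf_{r\to0^+}r^{-2p}\|u-\Phi_p\|_{B_r(x)}=0\qquad\text{for every }p\geq1 .
$$
This section is devoted to the following strong unique continuation theorem.

\begin{theorem}\label{order}
Let $M$ be a quasianalytic weight sequence, let $\Omega$ be connected, and let $u$ be a solution with obstacle $\varphi\in\mathcal E^{\{M\}}(\Omega)$ such that $\Lambda(u)\neq\Omega$. For every compact $K\subset\Omega$ there are $p\geq1$ and $c,r_0>0$ such that
\begin{equation}\label{lower}
\|u-\Phi_p\|_{B_r(x)}\geq c\,r^{2p},\qquad x\in K,\ 0<r\leq r_0 .
\end{equation}
In particular, no point of $\Omega$ has infinite order.
\end{theorem}

The proof rests on an approximation lemma and two propagation results, one for the radius and one for the center.

\begin{lemma}\label{approx}
Let $u$ be a solution with obstacle $\varphi\in C^\infty(\Omega)$, let $p\geq1$, and let $\overline{B_r(x)}\subset V$. There is a solution $w=w_{x,r}$ with obstacle $0$ in $B_r(x)$ such that
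$$
|u-\Phi_p-w|\leq c_pr^{2p}\sup_{B'_r(x)}|\Delta^p\varphi|\qquad\text{in }B_r(x).
$$
\end{lemma}
\begin{proof}
Put $v=u-\Phi_p$. Let $w$ minimize the energy among the even functions in $v+H^1_0(B_r(x))$ that are non-negative on $B'_r(x)$. Set
$$
\psi=c_p(r^{2p}-y^{2p})\sup_{B'_r(x)}|\Delta^p\varphi|\geq0 .
$$
By \eqref{almost}, $L_a\psi\leq-|L_a\Phi_p|$. Thus $L_a(v+\psi)\leq0$ and $L_a(w+\Phi_p+\psi)\leq0$. On $B'_r(x)$ we have $v+\psi\geq0$ and $w+\Phi_p+\psi\geq\varphi$. The comparison principle gives $w\leq v+\psi$ and $u\leq w+\Phi_p+\psi$.
\end{proof}

We now place ourselves in the situation of Theorem \ref{order}. Fix $x_1\in\Omega\setminus\Lambda(u)$. Choose a connected finite union $\Theta$ of open balls with $K\cup\{x_1\}\subset\Theta$ and $\overline\Theta\subset\Omega$. There is $\ell>0$ such that every point of $\Theta$ can be joined to $x_1$ by a path in $\Theta$ of length at most $\ell$. Put $\gamma=4(1-2^{-\kappa})^{-2}$, and choose $R>0$ so small that
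$$
(\gamma+3)R^\kappa\leq1\qquad\text{and}\qquad\overline{B_R(x)}\subset V\ \text{ for all }x\in\overline\Theta .
$$
Note that $M_{2p}\leq\prod_{j\leq p}m_{2j}^2$ and $4j(j-s)\geq4(1-s)j^2$. Hence there are $A,H>0$ such that, with $\nu_j=\max\{Hm_{2j},\,j/R\}$ and
$$
E_p(r)=A\prod_{j=1}^p\Big(\frac{r\nu_j}{j}\Big)^2,\qquad E_0(r)=A,
$$
we have
\begin{equation}\label{bounds}
|u|\leq A\ \text{ on }B_R(x),\qquad c_pr^{2p}|\Delta^p\varphi|\leq E_p(r)\ \text{ on }B'_R(x),
\end{equation}
for all $x\in\Theta$, $p\geq0$, and $r>0$. The sequence $(\nu_j)$ is non-decreasing, and
\begin{equation}\label{diverge}
\sum_{j=1}^\infty\frac1{\nu_j}=\infty .
\end{equation}
This follows from Cauchy's condensation test, because $\sum_l2^l/m_{2^{l+1}}$ diverges and therefore so does $\sum_l\min\{2^l/(Hm_{2^{l+1}}),R\}$.

The quantity to be propagated is
$$
f_p(x,r)=\frac{\|u-\Phi_p\|_{B_r(x)}}{E_p(4r)},\qquad x\in\Theta,\ 0<r\leq R .
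$$

\begin{proposition}\label{radius}
For $p\geq1$, $x\in\Theta$, and $0<r\leq t\leq R$, we have $f_p(x,t)\leq f_p(x,r)+1$.
\end{proposition}
\begin{proof}
Write $f=f_p(x,\cdot\,)$. Since $\nu_j\geq j/R$, the numbers $E_j(R)$ are non-decreasing in $j$. By \eqref{bounds}, on $B_R(x)$,
$$
|u-\Phi_p|\leq A+\sum_{j<p}E_j(R)\leq(p+1)E_p(R)\leq E_p(2R).
$$
Consequently,
\begin{equation}\label{top}
f\leq R^\kappa\qquad\text{on }[R/2,R].
\end{equation}
Let $0<\tau\leq R$ and put $g(\sigma)=\|w_{x,\tau}\|_{B_\sigma(x)}/E_p(4\sigma)$. The denominator is a monomial in $\sigma$. By Lemma \ref{almgren}, $g$ is therefore a convex function of $\log\sigma$, being either zero or logarithmically convex. For $\sigma\geq\tau/4$ we have $E_p(\tau)\leq E_p(4\sigma)$, so Lemma \ref{approx} gives
\begin{equation}\label{near}
|f-g|\leq\tau^\kappa\qquad\text{on }[\tau/4,\tau].
\end{equation}
In particular,
$$
f(\tau/2)\leq\tfrac12\big(f(\tau/4)+f(\tau)\big)+2\tau^\kappa .
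$$
Let $n$ be the integer with $R/2<2^nr\leq R$. By the last inequality and the choice of $\gamma$, the finite sequence $f(2^lr)+\gamma(2^lr)^\kappa$, $0\leq l\leq n$, is convex. It is thus bounded by the larger of its end values, and \eqref{top} yields
$$
f(2^lr)\leq f(r)+(\gamma+1)R^\kappa,\qquad0\leq l\leq n .
$$
If $2^{l-1}r\leq t\leq2^lr$ with $1\leq l\leq n$, we use \eqref{near} with $\tau=2^lr$ and the convexity of $g$. This gives $f(t)\leq f(r)+(\gamma+3)R^\kappa\leq f(r)+1$. If $t\geq2^nr$, we use \eqref{top}.
\end{proof}

Set $r_p=p/(20\nu_p)$. Then $r_p\leq R$.

\begin{proposition}\label{center}
Let $p\geq2$ and let $x,x'\in\Theta$ satisfy $|x-x'|\leq1/(20\nu_p)$. If $f_p(x,r_p)\leq2$, then $f_{p-1}(x',r_{p-1})\leq2$.
\end{proposition}
\begin{proof}
Put $t=(p-1)/(20\nu_p)$. Then $t\leq r_{p-1}$ and $B_t(x')\subseteq B_{r_p}(x)$. On $B_t(x')$ we have $|\Phi_p-\Phi_{p-1}|\leq E_{p-1}(t)$, so that
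$$
\|u-\Phi_{p-1}\|_{B_t(x')}\leq2E_p(4r_p)+E_{p-1}(t).
$$
Moreover, $E_{p-1}(t)\leq E_{p-1}(4t)/16$ and
$$
E_p(4r_p)=\frac1{25}\Big(\frac p{p-1}\Big)^{2(p-1)}E_{p-1}(4t)\leq\frac{e^2}{25}E_{p-1}(4t).
$$
Hence $f_{p-1}(x',t)\leq2e^2/25+1/16<1$. Proposition \ref{radius} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Since $\nu_j\leq\nu_q$ for $j\leq q$,
$$
E_q(4r_q)\leq A\Big(\frac{q^q}{5^q\,q!}\Big)^2\leq A\Big(\frac e5\Big)^{2q}\leq A\,3^{-q}.
$$
If $f_q(x_1,r_q)\leq2$, then Lemma \ref{approx} and (Z1), applied to $w_{x_1,r_q}$, give
\begin{equation}\label{point}
u(x_1)-\varphi(x_1)\leq C_1A\,(\nu_q/q)^\kappa\,3^{-q},
\end{equation}
where $C_1=C_1(d,s)$. By \eqref{diverge}, $\nu_q\leq q^2$ for infinitely many $q$. As $u(x_1)>\varphi(x_1)$, we can fix $q\geq1$ for which \eqref{point} fails. Then $f_q(x_1,r_q)>2$. Using \eqref{diverge} again, choose $p>q$ with
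\begin{equation}\label{degree}
\sum_{j=q+1}^p\frac1{\nu_j}\geq20\,\ell .
\end{equation}

Suppose that $f_p(x,r_p)\leq2$ for some $x\in\Theta$. By \eqref{degree}, we can pass from $x$ to $x_1$ within $\Theta$ in $p-q$ steps, of lengths at most $1/(20\nu_j)$ for $j=p,p-1,\ldots,q+1$. Applying Proposition \ref{center} at each step, we obtain $f_q(x_1,r_q)\leq2$, a contradiction. Thus $f_p(x,r_p)>2$ for all $x\in\Theta$. Proposition \ref{radius} now gives $f_p(x,r)>1$ for $0<r\leq r_p$, which is \eqref{lower}.
\end{proof}

\begin{remark}
The exponent $p$ is explicit: it is determined by the failure of \eqref{point} and by \eqref{degree}. It plays the role of the Bang degree in \cite{NSV}. The proof uses bounds only for the iterated Laplacians of $\varphi$.
\end{remark}

\section{The structure of the free boundary}

\subsection{Frequency and blow-ups}
In this subsection and the next, $\varphi\in C^\infty(\Omega)$ is arbitrary, $u$ is a solution, and $S\subseteq\Gamma(u)$ is a compact set such that \eqref{lower} holds with $K=S$. We set $v=u-\Phi_p$ and $k=d-1$. Constants may depend on all these data. We shall prove the following estimate, which is of the type obtained for points of bounded order in \cite{FS22}.

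\begin{proposition}\label{minkowski}
There is $C>0$ such that
\begin{equation}\label{content}
|\{x\in\R^d\,|\,\dist(x,S)<\rho\}|\leq C\rho,\qquad0<\rho<1 .
\end{equation}
\end{proposition}

Let $x,z\in S$ with $|x-z|\leq t$, where $t$ is small, and let $w=w_{x,5t}$. By Lemma \ref{approx} and \eqref{lower}, the ratio $\|w\|_{B_\sigma(z)}/\|v\|_{B_\sigma(z)}$ is $1+O(t^\kappa)$ for $t\leq\sigma\leq4t$. Define
$$
N(z,t)=N_v(z,t)+C_2t^\kappa,\qquad W(z,t)=N(z,2t)-N(z,t).
$$
If $C_2$ is large enough, then $W(z,t)\geq N_w(z,2t)-N_w(z,t)$. So \eqref{defect} gives
\begin{equation}\label{drop}
W(z,t)\geq\frac{\min_\lambda\|T_zw-\lambda w\|^2_{B_t(z)}}{\|w\|^2_{B_{4t}(z)}}\geq0 .
\end{equation}
Thus $N(z,\cdot\,)$ is non-decreasing along small dyadic radii. By \eqref{lower}, it is bounded on $S$ at any fixed small radius. Hence there is $N_0$ such that
\begin{equation}\label{doubling}
0\leq N(z,t)\leq N_0\qquad\text{for $z\in S$ and all small dyadic $t$.}
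\end{equation}

\begin{lemma}\label{blowup}
Let $x_j\in S$ and let $t_j\to0$ be dyadic. A subsequence of
$$
v_j(X)=\frac{t_j^\kappa\,v(x_j+t_jX)}{\|v\|_{B_{t_j}(x_j)}}
$$
converges locally uniformly to a solution $w\not\equiv0$ with obstacle $0$ in $\R^{d+1}$. Both $w$ and its flux vanish at the origin.
\end{lemma}
\begin{proof}
We have $\|v_j\|_{B_1(0)}=1$. By \eqref{doubling}, the norms of $v_j$ on any fixed ball are bounded. By Lemma \ref{approx} and \eqref{lower}, on such a ball $v_j$ differs by $O(t_j^\kappa)$ from a solution with obstacle $0$. The convergence therefore follows from (Z1). Clearly $w(0)=0$.

Suppose that the flux of $w$ is negative at $0$. By (Z2), $w\leq-c|y|^{2s}$ near $0$ for some $c>0$. For $x'\in\R^d$ put
$$
U(x,y)=|x-x'|^2-\frac{2d+1}{2(1+a)}\,y^2,\qquad\text{so that }L_aU=-|y|^a .
$$
Choose $\eta>0$ small, and then $\eta'>0$ much smaller. Since $2s<2$, we have $w<U$ on the boundary of the cylinder $D=B'_\eta(x')\times(-\eta',\eta')$, uniformly for $|x'|<\eta$. For large $j$ the same is true of $v_j$.

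Let $\Phi_{p,j}$ be obtained from $\Phi_p$ by the rescaling that turns $v$ into $v_j$. Then $v_j+\Phi_{p,j}$ is a solution whose obstacle is the restriction of $\Phi_{p,j}$ to $\R^d$. By \eqref{almost} and \eqref{lower}, $|L_a\Phi_{p,j}|\leq Ct_j^\kappa|y|^a$ on $D$. Hence $L_a(U+\Phi_{p,j})\leq0$ for large $j$, and the comparison principle gives $v_j\leq U$ in $D$. In particular, $v_j(x',0)=0$ for all $|x'|<\eta$. So $x_j$ is an interior point of $\Lambda(u)$, contrary to $x_j\in\Gamma(u)$.
\end{proof}

\begin{lemma}\label{flat}
There are $C,\tau_1>0$ with the following property. For every $x\in S$ and every dyadic $t\leq\tau_1$ there is an affine hyperplane $P$ of $\R^d$ such that
$$
\dist(z,P)^2\leq Ct^2\,W(z,t),\qquad z\in S\cap B'_{t/2}(x).
$$
\end{lemma}
\begin{proof}
Rescale $w_{x,5t}$ as in Lemma \ref{blowup} and call the result $\widetilde w$. By \eqref{doubling}, $\|\widetilde w\|_{B_5(0)}\leq C$. Let $D$ be the ball with center $(0,1/4)\in\R^d\times\R$ and radius $1/8$. Let $\Pi$ be the orthogonal projection of the weighted space $L^2(D)$ onto the orthogonal complement of $\widetilde w$. Put $\zeta=(z-x)/t$. Then $D\subset B_1(\zeta)$, so \eqref{drop} gives
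\begin{equation}\label{projected}
\Big\|\Pi(X\cdot\nabla\widetilde w)-\sum_{i=1}^d\zeta_i\,\Pi\partial_{x_i}\widetilde w\Big\|^2_D\leq CW(z,t).
\end{equation}

We claim that $\max_i\|\Pi\partial_{x_i}\widetilde w\|_D\geq c>0$ if $t$ is small. Otherwise, a sequence of the functions $\widetilde w$ converges in $C^1(\overline D)$ to a limit $w$ as in Lemma \ref{blowup} for which the corresponding projections vanish. By analyticity, $w\not\equiv0$ on $D$, and there is $\alpha\in\R^d$ with $\nabla_xw=\alpha w$ for $y>0$. Thus $w(x,y)=e^{\alpha\cdot x}w(0,y)$. Since $w$ and its flux vanish at $0$, they vanish on $\R^d$. This contradicts (Z4).

Choose $i$ with $\|\Pi\partial_{x_i}\widetilde w\|_D\geq c$, and take the inner product of the function in \eqref{projected} with the unit vector in the direction of $\Pi\partial_{x_i}\widetilde w$. We obtain $|b_0-b\cdot\zeta|^2\leq CW(z,t)$, where $b_0\in\R$ and $b\in\R^d$ do not depend on $z$ and $|b|\geq c$. The hyperplane $b\cdot\zeta=b_0$ has the required property.
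\end{proof}

A set $G\subset\R^d$ is called \emph{$\varrho$-thin} if it lies within distance $\varrho$ of an affine subspace of dimension $k-1$. For $k=0$ this means that $G$ is empty.

\begin{lemma}\label{spread}
For all $\varepsilon,\eta>0$ there are $\delta,\tau_2>0$ with the following property. Let $z\in S$, let $t\leq\tau_2$ be dyadic, and let $E\in\R$. Suppose that $G\subseteq S\cap B'_t(z)$ is not $\varepsilon t$-thin and that
$$
E-\delta<N(z',16t)\leq N(z',32t)\leq E,\qquad z'\in G .
$$
Then $N(z,t/2)\geq E-\eta$.
\end{lemma}
\begin{proof}
Suppose that the assertion fails along a sequence with $\delta,t\to0$. Each $G$ contains $k+1$ points, each of which has distance at least $\varepsilon t$ from the affine span of the preceding ones. We rescale at $z$ and pass to a subsequence. By Lemma \ref{blowup} and \eqref{doubling}, we obtain a solution $w$, a number $E$, and affinely independent points $\zeta_0,\ldots,\zeta_k$ such that
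$$
N_w(\zeta_l,16)=N_w(\zeta_l,32)=E\quad(0\leq l\leq k),\qquad N_w(0,1/2)\leq E-\eta .
$$
By \eqref{defect} and analyticity, $w$ is homogeneous with respect to each $\zeta_l$. The degree must be $E-\kappa$. Taking affine combinations of the equations $T_{\zeta_l}w=(E-\kappa)w$, we see that $w$ is homogeneous of this degree with respect to every point of the hyperplane $P$ spanned by the $\zeta_l$. It is also invariant under translations parallel to $P$.

Recall that $w$ and its flux vanish at $0$. If $0\notin P$, they therefore vanish on an open half-space of $\R^d$, which contradicts (Z4). So $0\in P$. But then $N_w(0,1/2)=E$, again a contradiction.
\end{proof}

\subsection{The Minkowski content}
For a measure $\mu$ on $\R^d$ set
$$
\beta_\mu(z,\tau)^2=\tau^{-k-2}\inf_P\int_{B'_\tau(z)}\dist(\cdot\,,P)^2\,{\rm d}\mu,
$$
where $P$ runs over the affine hyperplanes of $\R^d$. For $k\geq1$ we use the discrete Reifenberg theorem \cite[Theorem 3.4]{NV}, in the following form. There are $\delta_0,D_0>0$ depending only on $d$ with the following property. Let $B'_{\varrho_i}(z_i)\subseteq B'_{2t}(x_0)$ be disjoint balls, let $\mu=\sum_i\varrho_i^k\delta_{z_i}$, and suppose that
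\begin{equation}\label{reifenberg}
\int_{B'_\sigma(x)}\int_0^\sigma\beta_\mu(z,\tau)^2\,\frac{{\rm d}\tau}\tau\,{\rm d}\mu(z)<\delta_0\sigma^k\qquad\text{whenever }B'_\sigma(x)\subseteq B'_{2t}(x_0).
\end{equation}
Then $\mu(B'_t(x_0))\leq D_0t^k$.

\begin{lemma}\label{packing}
There are $\eta,D>0$ with the following property. Let $r\leq\tau_1/32$ be dyadic, let $z_1,\ldots,z_n\in S$ lie in a ball of radius $r$, and let $t_1,\ldots,t_n\leq r$ be dyadic. Suppose that the balls $B'_{t_i/5}(z_i)$ are disjoint and that $N(z_i,32r)-N(z_i,t_i)\leq\eta$ for all $i$. Then $\sum_it_i^k\leq Dr^k$.
\end{lemma}
\begin{proof}
For $\tau>0$ let $\widehat\tau$ be the dyadic number in $[5\tau,10\tau)$. The sum of $W(z_i,t')$ over the dyadic $t'\in[t_i,16r]$ is at most $\eta$.

Let first $k=0$, and suppose that $n\geq2$. Put $\tau=|z_1-z_2|$. Then $t_1,t_2\leq\widehat\tau\leq16r$. By Lemma \ref{flat}, both points lie within $C\sqrt\eta\,\tau$ of a single point. This is impossible for small $\eta$, so $n\leq1$.

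Let now $k\geq1$ and $D=5^kD_0$. We prove by induction on the dyadic number $t\leq r$ that
\begin{equation}\label{claim}
\sum\{t_i^k\,|\,z_i\in B'_t(x_0),\ t_i\leq t\}\leq Dt^k,\qquad x_0\in\R^d .
\end{equation}
This is trivial for $t<\min_it_i$. Assume it for all dyadic numbers smaller than $t$. By disjointness, a ball of radius $8t'$ contains a bounded number of points $z_i$ with $t_i=t'$. Covering by smaller balls, we therefore get
\begin{equation}\label{rough}
\sum\{t_i^k\,|\,z_i\in B'_\sigma(x),\ t_i\leq\min(5\sigma,t)\}\leq C\sigma^k,\qquad x\in\R^d,\ 0<\sigma\leq4t,
\end{equation}
where $C$ depends only on $d$.

Fix $x_0$, keep only the indices that occur in \eqref{claim}, and put $\mu=\sum_i(t_i/5)^k\delta_{z_i}$. We have $\beta_\mu(z_j,\tau)=0$ unless $B'_\tau(z_j)$ contains a second point $z_i$. In that case all points $z_i$ in this ball, including $z_j$, satisfy $t_i<5\tau$. So for $\tau\leq2t$ Lemma \ref{flat} gives
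$$
\beta_\mu(z_j,\tau)^2\leq C\tau^{-k}\sum\{t_i^k\,W(z_i,\widehat\tau)\,|\,|z_i-z_j|<\tau,\ t_i<5\tau,\ t_j<5\tau\}.
$$
We insert this in \eqref{reifenberg} and sum over $j$ first, using \eqref{rough}. The left-hand side of \eqref{reifenberg} is then at most
$$
C\sum_{z_i\in B'_{2\sigma}(x),\ t_i<5\sigma}t_i^k\int_{t_i/5}^\sigma W(z_i,\widehat\tau)\,\frac{{\rm d}\tau}\tau\leq C\eta\,\sigma^k,
$$
by \eqref{rough} once more. Thus \eqref{reifenberg} holds if $\eta$ is small, and \eqref{claim} follows. The case $t=r$ is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{minkowski}]
Take $\eta$ from Lemma \ref{packing}. Let $\varepsilon\leq1/2$ be a dyadic number, to be chosen below, and take $\delta,\tau_2$ from Lemma \ref{spread}. Fix a dyadic $\tau_3\leq\min\{\tau_1,\tau_2\}/32$ so small that \eqref{drop} and \eqref{doubling} hold for radii up to $32\tau_3$. Fix also a dyadic $\rho\leq\tau_3$.

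For $E\in\R$ let $F(E)$ be the supremum of $(\rho/r)^k\,\#Z$ over all dyadic $r\in[\rho,\tau_3]$ and all $\rho$-separated sets $Z\subseteq S$ that lie in a ball of radius $r$ and satisfy $N(\cdot\,,32r)\leq E$ on $Z$. Then $F(E)$ is finite, and $F(E)=0$ for $E<0$. We shall show that
\begin{equation}\label{recursion}
F(E)\leq C\varepsilon F(E)+C_\varepsilon\big(1+F(E-\delta)\big),
\end{equation}
where $C$ is independent of $\varepsilon$ and both constants are independent of $\rho$ and $E$.

Let $Z$ and $r$ be as in the definition of $F(E)$. If $r<\rho/\varepsilon$, then $\#Z\leq C_\varepsilon$. Assume therefore that $r\geq\rho/\varepsilon$. For $z\in Z$ put
$$
G(z,t)=\{z'\in Z\cap B'_t(z)\,|\,N(z',32\varepsilon t)>E-\delta\}.
$$
Let $t_z$ be the largest dyadic $t\in[\rho/\varepsilon,r]$ for which $G(z,t)$ is $\varepsilon t$-thin. If there is none, let $t_z=\rho/(2\varepsilon)$. When $t_z<r$, Lemma \ref{spread} applies with $t=2t_z$ and yields $N(z,32r)-N(z,t_z)\leq\eta$.

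By Vitali's lemma there are points $z_i\in Z$, with $t_i=t_{z_i}$, such that the balls $B'_{t_i/5}(z_i)$ are disjoint and the balls $B'_{t_i}(z_i)$ cover $Z$. The number of indices with $t_i=r$ is bounded in terms of $d$, and Lemma \ref{packing} applies to the others. Hence $\sum_it_i^k\leq Cr^k$.

If $t_i=\rho/(2\varepsilon)$, the ball $B'_{t_i}(z_i)$ contains at most $C_\varepsilon$ points of $Z$. Otherwise, $G(z_i,t_i)$ is covered by $C\varepsilon^{1-k}$ balls of radius $\varepsilon t_i$, and the rest of $Z\cap B'_{t_i}(z_i)$ is covered by $C\varepsilon^{-d}$ such balls. In both cases,
$$
\#\big(Z\cap B'_{t_i}(z_i)\big)\leq(t_i/\rho)^k\big(C\varepsilon F(E)+C_\varepsilon F(E-\delta)+C_\varepsilon\big).
$$
Summing over $i$ proves \eqref{recursion}.

Now choose $\varepsilon$ with $C\varepsilon\leq1/2$. Iterating \eqref{recursion} finitely many times, we bound $F(N_0)$ independently of $\rho$. By \eqref{doubling} and the compactness of $S$, every $\rho$-separated subset of $S$ has at most $C\rho^{1-d}$ points. This implies \eqref{content}.
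\end{proof}

\subsection{Free boundaries for ultradifferentiable obstacles}
Combining the preceding results, we arrive at our main theorem.

\begin{theorem}\label{main}
Let $M$ be a weight sequence. The following statements are equivalent. In $(ii)$--$(iv)$, $u$ ranges over all solutions in $V$ with an obstacle in $\mathcal E^{[M]}(\Omega)$.
\begin{itemize}
\item[$(i)$] $M$ is quasianalytic.
\item[$(ii)$] For every $u$, no point of $\Gamma(u)$ has infinite order.
\item[$(iii)$] For every $u$, each compact set $S\subseteq\Gamma(u)$ satisfies \eqref{content} for some $C>0$. In particular, $\Gamma(u)$ has locally finite $(d-1)$-dimensional Hausdorff measure.
\item[$(iv)$] For every $u$, the set $\Gamma(u)$ has Lebesgue measure zero in $\R^d$.
\end{itemize}
\end{theorem}
\begin{proof}
Assume $(i)$. A component of $\Omega$ that meets $\Gamma(u)$ is not contained in $\Lambda(u)$, so Theorem \ref{order} applies to it. This gives $(ii)$. A compact set meets only finitely many components, so Proposition \ref{minkowski} gives $(iii)$. Clearly $(iii)$ implies $(iv)$.

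It remains to show that $(ii)$ and $(iv)$ fail if $M$ is not quasianalytic. We adapt the $C^\infty$ example from \cite{FRR}. Let $F\subset\Omega$ be a nowhere dense compact set of positive measure. Choose non-negative $\chi_j\in\mathcal E^{(M)}(\Omega)$, with compact support in $\Omega\setminus F$, such that the sets $\{\chi_j>0\}$ cover $\Omega\setminus F$. If the numbers $\varepsilon_j>0$ are small enough, the series $\varphi=-\sum_j\varepsilon_j\chi_j$ converges in the Fr\'echet space $\mathcal E^{(M)}(\Omega)$. Then $u=0$ is a solution with obstacle $\varphi$, and $\Gamma(u)=\Lambda(u)=F$. All derivatives of $\varphi$ vanish on $F$, so every point of $F$ has infinite order.
\end{proof}

The other conclusions of the theorem of Focardi and Spadaro now follow from their result on points of finite order, which we recall. Let $n\geq2$ and $0<\theta<1$. For $x\in\Gamma(u)$, let $Q$ be the Taylor polynomial of degree $n$ of $\varphi$ at $x$, and set
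$$
u_x=u-\varphi-\sum_{j\geq1}c_jy^{2j}(-\Delta)^jQ,\qquad H_x(r)=2\int_{B_r(x)\setminus B_{r/2}(x)}\frac{u_x^2\,|y|^a}{|X-x|}\,{\rm d}X .
$$
By \cite[Theorem 1.2]{FS22}, the set of $x\in\Gamma(u)$ with
\begin{equation}\label{FScondition}
\liminf_{r\to0^+}r^{-(d+a+2(n+1-\theta))}H_x(r)>0
\end{equation}
is $(d-1)$-rectifiable. Moreover, outside a subset of Hausdorff dimension at most $d-2$, the \emph{frequency} at its points, that is, the degree of homogeneity of the blow-ups of $u_x$, belongs to
$$
\mathcal F=\{2m,\ 2m-1+s,\ 2m+2s\,|\,m=1,2,\ldots\}.
$$
That theorem is stated for solutions in the whole space, but it is proved for the local problem in a ball; see \cite[Section 3]{FS22}.

\begin{corollary}\label{rect}
Let $M$ be quasianalytic and let $u$ be a solution with obstacle $\varphi\in\mathcal E^{\{M\}}(\Omega)$. Then $\Gamma(u)$ is $(d-1)$-rectifiable, and the frequency belongs to $\mathcal F$ outside a subset of $\Gamma(u)$ of Hausdorff dimension at most $d-2$.
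\end{corollary}
\begin{proof}
Let $K$ be a compact subset of $\Gamma(u)$ lying in one component of $\Omega$. Take $p$ from Theorem \ref{order} and let $n=2p$. For $x\in K$, Taylor's formula and Lemma \ref{approx} give $u_x-w_{x,r}=O(r^{2p})$ on $B_r(x)$. By \eqref{lower}, $\|w_{x,r}\|_{B_r(x)}\geq cr^{2p}$ for small $r$. By Lemma \ref{almgren}, $\|w_{x,r}\|_{B_{r/2}(x)}\leq2^{-\kappa}\|w_{x,r}\|_{B_r(x)}$. Hence $H_x(r)\geq c'r^{4p-1}$ for small $r$, and \eqref{FScondition} holds on $K$. Countably many such sets $K$ cover $\Gamma(u)$.
\end{proof}

\begin{remark}
The conclusions about $\Gamma(u)$ are local. They hold whenever each point of $\Gamma(u)$ has a neighborhood on which $\varphi$ belongs to some quasianalytic Denjoy-Carleman class. This covers the Braun-Meise-Taylor classes $\mathcal E^{[\omega]}$ for all weight functions with $\int_1^\infty\omega(t)t^{-2}\,{\rm d}t=\infty$. Indeed, their elements belong locally to classes $\mathcal E^{\{M\}}$ whose associated functions are comparable to $\omega$ \cite[Section 5]{RS}, and such $M$ are quasianalytic \cite[Lemma 4.1]{Komatsu}.
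\end{remark}

\subsection{Application: Equilibrium measures in quasianalytic external fields}
Let $Q:\R\to\R$ be smooth with $Q(x)/\log|x|\to\infty$ as $|x|\to\infty$. The \emph{equilibrium measure} $\mu_Q$ is the probability measure on $\R$ that minimizes
$$
\iint\log\frac1{|x-x'|}\,{\rm d}\mu(x)\,{\rm d}\mu(x')+\int Q\,{\rm d}\mu .
$$
We use the following facts from \cite[Chapter I]{ST}. The measure $\mu=\mu_Q$ has compact support and no atoms, and its potential $U^\mu(X)=-\int\log|X-x'|\,{\rm d}\mu(x')$ is continuous on $\R^2$. Among compactly supported probability measures of finite energy, it is characterized by the existence of a constant $c$ such that
\begin{equation}\label{frostman}
2U^\mu+Q\geq c\ \text{ on }\R,\qquad2U^\mu+Q=c\ \text{ on }\supp\mu .
\end{equation}
Deift, Kriecherbauer, and McLaughlin \cite{DKM} showed that $\supp\mu_Q$ is a finite union of intervals if $Q$ is real analytic. Our results determine how far this hypothesis can be relaxed.

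\begin{theorem}\label{equilibrium}
Let $M$ be a weight sequence. The support of $\mu_Q$ is a finite union of intervals for every $Q\in\mathcal E^{[M]}(\R)$ with $Q(x)/\log|x|\to\infty$ if and only if $M$ is quasianalytic.
\end{theorem}
\begin{proof}
Let $M$ be quasianalytic and put $\mu=\mu_Q$. The function $u=U^\mu$ is continuous and superharmonic on $\R^2$, and hence belongs to $H^1_{\rm loc}$. By \eqref{frostman}, it is a solution for $d=1$ and $s=1/2$ with obstacle $\varphi=(c-Q)/2$. The growth of $Q$ implies that $\Lambda(u)$ is compact. By Theorem \ref{main}$(iii)$, $\Gamma(u)$ is finite. So $\Lambda(u)$ is a finite union of compact intervals and points, and it contains $\supp\mu$.

Suppose that $\mu(J)=0$ for a non-empty open interval $J\subset\Lambda(u)$. Near $J$ the function $u$ is then harmonic and even in $y$, and $u=\varphi$ on $J$. Hence $u-\Phi_p=O(y^{2p})$ locally near $J$, for every $p$. The points of $J$ thus have infinite order, which contradicts Theorem \ref{order}. Since $\mu$ has no atoms, $\supp\mu$ is the union of the non-degenerate intervals of $\Lambda(u)$.

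Conversely, let $M$ be non-quasianalytic. Summing cut-off functions as in the proof of Theorem \ref{main}, we find a probability density $\psi\in\mathcal E^{(M)}(\R)$ whose support is compact and has infinitely many components. Put $\mu=\psi\,{\rm d}x$. On $\R$ the potential $U^\mu$ is the convolution of $\psi$ with a locally integrable function, so it belongs to $\mathcal E^{(M)}(\R)$. Let $\chi\in\mathcal E^{(M)}(\R)$ be a compactly supported cut-off function equal to $1$ on $\supp\psi$, and set $Q=-2U^\mu+(1-\chi)x^2$. Then $Q\in\mathcal E^{(M)}(\R)$ has the required growth, and \eqref{frostman} holds with $c=0$. Hence $\mu_Q=\mu$.
\end{proof}

\end{document}
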